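\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
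\newcommand{\I}{\mathcal{I}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Optimal Sample Complexity of Decentralized Linear Quadratic Regulator without Open-Loop Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider learning a decentralized linear quadratic regulator with a partially nested information structure from one trajectory of length $N$. Ye, Zhu and Gupta proved a suboptimality gap of $\tilde{\CO}(1/\sqrt N)$ for stable plants, with a constant exponential in the largest communication delay. We prove a gap of $\CO(1/N)$ with no assumption on the stability of the plant or the size of the delays. For a known noise level and fixed system norms, the leading term is $md\bar n/N$, where $m$ is the number of inputs, $d$ is the degree of the coupling graph and $\bar n$ is the largest subsystem dimension. A lower bound for linear time-invariant policies matches this term on every network with neighborhoods of comparable size, under every admissible delay pattern. The main tools are a second-order perturbation bound for the certainty equivalent policy and a two-sided regression that identifies every linear system with isotropic Gaussian noise at rate $1/\sqrt N$, including systems for which least squares is inconsistent.
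\end{abstract}

\section{Introduction}
The controllers of a networked system often see only part of its state, and see that part with delay. When information travels at least as fast as the dynamics, the information structure is partially nested \cite{ho}. The state-feedback Linear Quadratic Regulator (LQR) problem then has an explicit solution, due to Lamperski and Lessard \cite{ll}. This solution is a dynamic controller, and both its gains and its internal dynamics depend on the system matrices.

Ye, Zhu and Gupta \cite{yzg} asked how much data is needed when these matrices are unknown. They excite the plant with white noise for $N$ steps, estimate a model, and apply the policy that is optimal for the estimate. Their Theorem~1 bounds the suboptimality gap by $\tilde{\CO}(1/\sqrt N)$. It requires a stable plant, and its constant is exponential in the largest delay and a polynomial of high degree in the number of subsystems. They leave open whether the centralized rate $1/N$ can be reached.

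In this paper, we show that it can, from the same experiment and for every plant that can be stabilized under the information constraints. We also determine how the leading term depends on the dimensions.

\subsection*{Related Work}
For centralized LQR, Mania, Tu and Recht \cite{mtr} showed that the gap of the certainty equivalent controller is quadratic in the model error, and Simchowitz and Foster \cite{sf} sharpened the perturbation bounds. Lower bounds of order $1/N$ for offline learning appear in \cite{wsj,lee23}, and \cite{lee26} treats partial observations. None of these works has information constraints among several controllers.

In the decentralized case, Fattahi, Matni and Sojoudi \cite{fms} use robust system level synthesis and obtain a gap linear in the model error, from a number of samples sublinear in the dimension. For the problem studied here, Ye, Chi, Liao and Gupta \cite{yclg} give an online algorithm with $\tilde{\CO}(\sqrt T)$ regret over $T$ steps. It needs a stable plant or a known stabilizing controller. Its policy is updated continually, and \cite{yclg} points out that the offline bound of \cite{yzg} remains worse than the centralized one. Our analysis uses system responses \cite{sls}, and in particular the formula of Matni, Wang and Anderson \cite{mwa} for the response under model mismatch.

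Least squares identifies stable and marginally stable systems from one trajectory \cite{smtjr}, and explosive ones under a regularity condition \cite{ftm,sr}. It can be inconsistent when an explosive eigenvalue has geometric multiplicity above one \cite{nielsen,pm,sr}. Phillips and Magdalinos \cite{pm} give a consistent instrumental variable procedure for common explosive roots, with an asymptotic analysis. Our estimator instead adapts Besag's coding method for Markov random fields \cite{besag}. We are not aware of an earlier finite-sample bound for this experiment that is free of all spectral conditions.

\subsection*{Contributions}
\begin{itemize}
\item In Section~\ref{sec:id}, we give an estimator with error $\CO(1/\sqrt N)$ for \emph{every} system matrix. The bound involves neither the spectral radius nor $\log N$.
\item In Section~\ref{sec:design}, we write the certainty equivalent policy in a form suitable for unstable plants. In Section~\ref{sec:cost}, we prove that its gap is \emph{quadratic} in the model error, with no factor exponential in the delays.
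\item In Section~\ref{sec:main}, we prove the \emph{end-to-end bound} $\CO(1/N)$. Relative to the optimal cost, its leading term does not depend on the number of subsystems.
\item In Section~\ref{sec:lower}, we prove a \emph{lower bound} for every network and every exploration strategy. It matches the upper bound when the neighborhoods have comparable size.
\end{itemize}

\section{Preliminaries and Problem Formulation}
\subsection{Notation and Terminology}
We write $\norm{\cdot}$ for the Euclidean and operator norms, $\norm{\cdot}_F$ for the Frobenius norm and $^*$ for the adjoint. A matrix is stable if its eigenvalues lie in the open unit disc. The letters $C,c$ denote positive universal constants that may change from line to line. The $i$th block row and $j$th block column of $G$ are $G_{i\cdot}$ and $G_{\cdot j}$. For a random variable $X$, let $|X|_q=(\E|X|^q)^{1/q}$.

For matrix functions on the unit circle with normalized arc length, let
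\[
\langle G,H\rangle=\operatorname{Re}\int\tr(G^*H),\qquad \norm{G}_2^2=\langle G,G\rangle,\qquad \norm{G}_\infty=\operatorname*{ess\,sup}_{|\xi|=1}\norm{G(\xi)}.
\]
A \emph{series} is a power series $G=\sum_{k\ge0}G_k\xi^k$ with real matrix coefficients. For a series, $\norm{G}_2^2=\sum_k\norm{G_k}_F^2$ and $\norm{G}_\infty\le\norm{G}_1:=\sum_k\norm{G_k}$.

\subsection{Solution to Decentralized LQR with a Known Model}
There are $p$ subsystems, indexed by $\V=\{1,\dots,p\}$. Subsystem $i$ has state $x_i\in\R^{n_i}$ and input $u_i\in\R^{m_i}$, with $1\le m_i\le n_i$, and
\begin{equation}\label{eq:sys}
x_i(t+1)=\sum_{j\in\CN_i}\big(A_{ij}x_j(t)+B_{ij}u_j(t)\big)+w_i(t).
\end{equation}
Without loss of generality $i\in\CN_i$. Let $n=\sum_in_i$ and $m=\sum_im_i$. In stacked form,
\[
x(t+1)=\Theta z(t)+w(t),\qquad \Theta=[A\ \ B],\qquad z=(x,u),
\]
where $x(0)=0$ and the $w(t)$ are i.i.d.\ $\CN(0,\sigma_w^2I)$. Block $j$ of $z$ means $z_j=(x_j,u_j)$, so that $\Theta_{ij}=[A_{ij}\ B_{ij}]$. A matrix of the size of $\Theta$ is \emph{structured} if its $(i,j)$ block vanishes whenever $j\notin\CN_i$.

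The controllers communicate over a directed graph on $\V$. Each edge has delay $0$ or $1$, and no cycle has total delay $0$. Let $D_{ij}$ be the least total delay of a path from $j$ to $i$, with $D_{ii}=0$ and $D_{ij}=\infty$ if there is no path. The input $u_i(t)$ must be a function of
\[
\I_i(t)=\{x_j(k):j\in\V,\ 0\le k\le t-D_{ij}\}.
\]
The cost of a policy is
\[
J=\limsup_{\tau\to\infty}\frac1\tau\sum_{t=0}^{\tau-1}\E\norm{Wz(t)}^2,\qquad W=\diag(Q,R)^{1/2},
\]
and $J_\star$ is its minimum under these constraints. We keep all assumptions of \cite{yzg} except the stability of $A$.

\begin{assumption}\label{a:nested}
$D_{ij}\le1$ whenever $j\in\CN_i$.
\end{assumption}

Let $s_j(k)=\{i:D_{ij}\le k\}$. The \emph{information graph} has node set $\U=\{s_j(k):j\in\V,k\ge0\}$ and edges $s_j(k)\to s_j(k+1)$. Each node has exactly one outgoing edge, and every path reaches a self loop \cite[Proposition~1]{ll}. For $s,r\subseteq\V$, the submatrix of $A$ with block rows $s$ and block columns $r$ is $A_{sr}$, and likewise for other matrices.

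\begin{assumption}\label{a:stab}
$(A_{ss},B_{ss})$ is stabilizable for each $s\in\U$ with a self loop.
\end{assumption}
\begin{assumption}\label{a:cost}
$Q\succeq I$ and $R\succeq I$.
\end{assumption}

\begin{lemma}[{\cite[Corollary~4]{ll}}]\label{lem:ll}
Under Assumptions~\ref{a:nested}--\ref{a:cost}, the equations
\begin{equation}\label{eq:ric}
\begin{split}
K_r&=-(R_{rr}+B_{sr}^\top P_sB_{sr})^{-1}B_{sr}^\top P_sA_{sr},\\
P_r&=Q_{rr}+K_r^\top R_{rr}K_r+(A_{sr}+B_{sr}K_r)^\top P_s(A_{sr}+B_{sr}K_r),
\end{split}
\end{equation}
one pair for each edge $r\to s$, have a unique solution with all $P_r\succeq0$. The matrix $A_{ss}+B_{ss}K_s$ is stable at each self loop. Pad $P_r$ and $K_r$ with zeros to full size, and let $E_i$ be the projection of $\R^n$ onto block $i$. An optimal policy is
\begin{equation}\label{eq:opt}
u(t)=\sum_{r\in\U}K_r\zeta_r(t),\qquad \zeta_s(t+1)=\sum_{r\to s}(A+BK_r)\zeta_r(t)+\sum_{i:\,s_i(0)=s}E_iw(t),\qquad \zeta_s(0)=0,
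\end{equation}
and $J_\star=\sigma_w^2\sum_i\tr(E_iP_{s_i(0)})$.
\end{lemma}

Call a series $G$ \emph{admissible} if $(G_k)_{ij}=0$ whenever $D_{ij}>k$. Products of admissible series are admissible, by the triangle inequality for $D$. By Assumption~\ref{a:nested}, $\xi\Theta'$ is admissible for every structured $\Theta'$.

The \emph{optimal response} is the admissible $(n+m)\times n$ series $\Phi$ defined as follows. Given $v\in\R^{n_j}$, let $x_0$ equal $v$ in block $j$ and zero elsewhere, and put
\begin{equation}\label{eq:resp}
u_k=K_{s_j(k)}x_k,\qquad x_{k+1}=Ax_k+Bu_k,\qquad (\Phi_k)_{\cdot j}v=(x_k,u_k).
\end{equation}
Unrolling \eqref{eq:opt} gives $z(t)=\sum_{k<t}\Phi_kw(t-1-k)$.

\subsection{Problem Formulation and Summary of Results}
The matrices $A$ and $B$ are unknown. The learner knows $Q$, $R$, the delays and the sets $\CN_i$; one may always take $\CN_i=\{j:D_{ij}\le1\}$. We treat both known and unknown $\sigma_w$. As in \cite{yzg}, the learner applies i.i.d.\ inputs $u(t)\sim\CN(0,\sigma_u^2I)$, independent of the noise, for $t=0,\dots,N-1$. It records the states and returns a policy, whose cost from $x(0)=0$ is $\hat J$.

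The size of the network enters through
\[
\bar n=\max_i(n_i+m_i),\qquad d=\max_i\max\big\{|\CN_i|,\,|\{j:i\in\CN_j\}|\big\},\qquad b_k=\max_i|\{j:D_{ij}\le k\}|.
\]
For a confidence level $\delta\in(0,1)$ we write $\ell=\bar n+\log(2p/\delta)$. With $\varsigma=\sigma_u/\sigma_w$, the system enters through
\begin{gather*}
\Gamma=\max\Big\{\norm\Theta,\norm Q,\norm R,\max_{s\in\U}\norm{P_s}\Big\},\qquad
\kappa=(1+\norm A+\varsigma\norm B)^2\max\{1,1/\varsigma\},\\
\rho=1+\frac1{16\Gamma^2},\qquad h=8\Gamma^{3/2}\sum_{k\ge0}\rho^{-k}\sqrt{b_k}.
\end{gather*}
Since $1\le b_k\le p$, we have
\begin{equation}\label{eq:h}
136\,\Gamma\le h\le136\,\Gamma^{7/2}\sqrt p.
\end{equation}
If $b_k$ is bounded by a fixed polynomial in $k$, as on a lattice with unit delays, then $h$ is bounded independently of $p$.

We will show that a structured estimate with error $\varepsilon\le1/(2h)$ gives $\hat J-J_\star\le9h^2\varepsilon^2J_\star$. For known $\sigma_w$, a finer analysis removes $h$ from the leading term. For fixed $\delta$, it gives
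\[
\frac{\hat J-J_\star}{J_\star}\le\CO\Big(\kappa^2\Gamma^2\frac{d\bar n}{N}\Big)+\Big(\frac{N_0}{N}\Big)^2\qquad\text{for } N\ge N_0=\CO(\kappa^2h^2d^2\ell).
\]

\section{System Identification Using Two-Sided Regression}\label{sec:id}
\subsection{Estimation of System Matrices}
The trajectory is a Gaussian Markov random field, and $-\Theta/\sigma_w^2$ is a block of its precision matrix. The precision matrix stays bounded even when the covariance grows exponentially. We therefore regress the data on both their past and their future, and read the model off the covariance of the residuals.

Join $i$ and $j$ by an undirected edge whenever $j\in\CN_i$. Let $\mathcal B_{ij}$ be the set of subsystems within distance two of $i$ or $j$ in this graph, so that $|\mathcal B_{ij}|\le8d^2$.

\begin{algorithm}[ht]
\caption{Two-sided regression}\label{alg:id}
\begin{algorithmic}[1]
\State Set $T=\lfloor(N-1)/3\rfloor$ and $\hat\Theta=0$.
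\For{each $i\in\V$ and $j\in\CN_i$}
\State For $k=1,\dots,T$, let $\eta_k=(z_j(3k-2),z_i(3k-1))$.
\State Let $c_k$ stack the $z_l(t)$ with $l\in\mathcal B_{ij}$ and $3k-3\le t\le3k$, omitting the two blocks in $\eta_k$.
\State Let $\mathsf P$ be the orthogonal projection of $\R^T$ onto the row space of $[c_1\cdots c_T]$, and $r$ its rank.
\State Set $\hat\Sigma=\mathsf Y(I-\mathsf P)\mathsf Y^\top/(T-r)$, where $\mathsf Y=[\eta_1\cdots\eta_T]$.
\State Set $\hat\Theta_{ij}$ to $-\sigma_w^2$ times the block of $\hat\Sigma^{-1}$ with rows $x_i(3k-1)$ and columns $z_j(3k-2)$.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Estimation Error}
The output of Algorithm~\ref{alg:id} is structured. The results of this section hold for every structured $\Theta$ and are proved in Appendix~\ref{app:id}.

\begin{proposition}\label{prop:id}
Let $N\ge Cd^2\ell$. The error $\Delta=\Theta-\hat\Theta$ has a decomposition $\Delta=\Delta_1+\Delta_2$ with the following properties.

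(a) With probability at least $1-\delta/2$,
\[
\norm\Delta\le C\kappa d\sqrt{\ell/N}\qquad\text{and}\qquad\norm{\Delta_2}\le C\kappa d^2\ell/N.
\]

(b) For deterministic matrix functions $L,M$ on the unit circle and $2\le q\le N$,
\[
\big|\,\norm{L\Delta_1M}_2\big|_q\le C\kappa\sqrt{\frac{d(\bar n+q)}N}\,
\min\Big\{\max_i\norm{L_{\cdot i}}_\infty\norm M_2,\ \norm L_2\max_j\norm{M_{j\cdot}}_\infty\Big\}.
\]
\end{proposition}

In part (b), only one block of $L$ or $M$ is measured in operator norm at a time. This is what will remove $p$ from the leading term.

Algorithm~\ref{alg:id} uses $\sigma_w^2$ only as a final scale factor. When it is unknown, let $\hat\sigma^2$ be the largest eigenvalue of $N^{-1}\sum_{t<N}e(t)e(t)^\top$, where $e(t)$ are the residuals of the ordinary least squares regression of $x(t+1)$ on $z(t)$. This eigenvalue is accurate even when the regression itself is inconsistent.

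\begin{lemma}\label{lem:sigma}
Let $\ell'=n+m+\log(2/\delta)$ and $N\ge C\ell'$. Then $|\hat\sigma^2/\sigma_w^2-1|\le C\sqrt{\ell'/N}$ with probability at least $1-\delta/2$.
\end{lemma}

Both results use the Gaussian noise model of \cite{yzg}. They also assume exact observations and arithmetic, which matters because an unstable open-loop trajectory may grow exponentially.

\section{Control Policy Design}\label{sec:design}
Let $\hat\Theta=[\hat A\ \hat B]$ be structured and satisfy Assumption~\ref{a:stab}. Lemma~\ref{lem:pert} below shows that the latter holds when the error is small. Define $\hat K_r$ and $\hat\Phi$ by \eqref{eq:ric} and \eqref{eq:resp} with $\hat\Theta$ in place of $\Theta$. Starting from $\hat\zeta_s(0)=0$, the certainty equivalent policy is
\begin{equation}\label{eq:policy}
\begin{split}
u(t)&=\sum_{r\in\U}\hat K_r\hat\zeta_r(t),\qquad
\hat w(t)=x(t+1)-\sum_{r\in\U}(\hat A+\hat B\hat K_r)\hat\zeta_r(t),\\
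\hat\zeta_s(t+1)&=\sum_{r\to s}(\hat A+\hat B\hat K_r)\hat\zeta_r(t)+\sum_{i:\,s_i(0)=s}E_i\hat w(t).
\end{split}
\end{equation}
Each $\hat\zeta_s$ is supported on $s$. Summing the last line over $s$ gives $x(t)=\sum_s\hat\zeta_s(t)$, and hence
\begin{equation}\label{eq:what}
\hat w(t)=x(t+1)-\hat\Theta z(t)=w(t)+\Delta z(t).
\end{equation}
Thus \eqref{eq:policy} produces the same inputs as the policy of \cite{yzg} applied to a structured estimate. The difference is that $\hat w$ is computed from the internal states, as in the realizations of \cite{ll,sls}. This enforces $x=\sum_s\hat\zeta_s$ at each step and leaves no hidden copy of the open-loop modes. The following is proved in Appendix~\ref{app:design}; formula \eqref{eq:tilde} is the mismatch formula of \cite{mwa}.

\begin{proposition}\label{prop:policy}
Under \eqref{eq:policy}, $u_i(t)$ is a function of $\I_i(t)$. If $\norm{\Delta\hat\Phi}_1<1$, then the closed loop is stable and $\hat J=\sigma_w^2\norm{W\tilde\Phi}_2^2$, where
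\begin{equation}\label{eq:tilde}
\tilde\Phi=\hat\Phi(I-\xi\Delta\hat\Phi)^{-1}
\end{equation}
is admissible.
\end{proposition}

\section{Suboptimality Guarantees}
Assumptions~\ref{a:nested}--\ref{a:cost} hold throughout this section. Perturbing the equations \eqref{eq:ric} one at a time loses a factor on each edge of the information graph. We avoid this by treating the whole response as the solution of one minimum norm problem.

Let $\CZ$ be the Hilbert space of square summable admissible $(n+m)\times n$ series, with inner product $\langle W\cdot,W\cdot\rangle$. Let $\CX$ be the space of square summable admissible $n\times n$ series, with inner product $\langle\cdot,\cdot\rangle$. Define $\CC:\CZ\to\CX$ by
\[
\CC\Psi=\big([I\ \ 0]-\xi\Theta\big)\Psi,
\]
and define $\hat\CC$ in the same way from $\hat\Theta$. We abbreviate $\mu=2\Gamma$ and $\varphi=\sqrt{J_\star}/\sigma_w$.

\subsection{Perturbation Bounds on System Responses}
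The two lemmas below are proved in Appendix~\ref{app:resp}.

\begin{lemma}\label{lem:basic}
(a) $\Phi$ is the minimum norm solution of $\CC\Psi=I$, and $\norm{W\Phi}_2=\varphi$. In particular $\Phi\perp\ker\CC$, and every solution $\Psi\in\CZ$ satisfies
\begin{equation}\label{eq:pyth}
\sigma_w^2\norm{W\Psi}_2^2-J_\star=\sigma_w^2\norm{W(\Psi-\Phi)}_2^2.
\end{equation}
(b) $\norm{W\Phi_{\cdot j}}_\infty\le\mu$ for every $j\in\V$.\\
(c) $\CC$ has a right inverse of norm at most $\mu$. Equivalently, $\mu^2\CC\CC^*\succeq I$.
\end{lemma}

By (a) and (c), $\Phi=\CC^*\Lambda$ for a unique $\Lambda\in\CX$, and $\norm\Lambda_2\le\mu\varphi$.

\begin{lemma}\label{lem:pert}
Let $\hat\Theta$ be structured with $\varepsilon=\norm{\Theta-\hat\Theta}\le1/(16\mu)$. Then $\hat\Theta$ satisfies Assumption~\ref{a:stab}, and $\hat\Phi=\hat\CC^*\hat\Lambda$ for some $\hat\Lambda\in\CX$. Moreover,
\begin{gather}
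\norm{W(\hat\Phi-\Phi)}_2\le6\mu\varepsilon\varphi,\qquad\norm{\hat\Lambda-\Lambda}_2\le6\mu^2\varepsilon\varphi,\label{eq:p2}\\
\norm{W\Phi}_1\le h,\qquad\norm{W\hat\Phi}_1\le h,\qquad\norm{W(\hat\Phi-\Phi)}_1\le8\mu h\varepsilon.\label{eq:p1}
\end{gather}
\end{lemma}

\subsection{Perturbation Bounds on Costs}\label{sec:cost}
For $|\xi|=1$, let $\Pi(\xi)$ be the orthogonal projection of $\mathbb C^{n+m}$ onto the kernel of $([I\ 0]-\xi\Theta)W^{-1}$. It has rank $m$ for all but finitely many $\xi$, and
\begin{equation}\label{eq:Pi}
WG=\Pi WG\qquad\text{for all }G\in\ker\CC.
\end{equation}
Call an $n\times n$ function $\Upsilon$ with $\norm\Upsilon_2<\infty$ a \emph{multiplier} if $\langle W\Psi,W\Phi\rangle=\langle\CC\Psi,\Upsilon\rangle$ for all $\Psi\in\CZ$. For example, $\Lambda$ is a multiplier. Each multiplier defines a seminorm
\[
\CF_\Upsilon(\Delta)=\norm{\Pi W\Phi\,\Delta\,\Phi}_2+\norm{\Upsilon^*\Delta W^{-1}\Pi}_2.
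\]
The next result is proved in Appendix~\ref{app:cost}.

\begin{proposition}\label{prop:cost}
Let $\hat\Theta$ be structured with $\varepsilon=\norm\Delta\le1/(2h)$. Then policy \eqref{eq:policy} is well defined and stabilizing. For every multiplier $\Upsilon$,
\begin{equation}\label{eq:fine}
\sqrt{\hat J-J_\star}\le\sigma_w\CF_\Upsilon(\Delta)+3h^2\varepsilon^2\sqrt{J_\star}.
\end{equation}
In particular,
\begin{equation}\label{eq:quad}
\hat J-J_\star\le9h^2\varepsilon^2J_\star.
\end{equation}
\end{proposition}

The proposition applies to any estimator. For stable $A$, it gives the rate $\tilde\CO(1/N)$ for the least squares estimate of \cite[Proposition~1]{yzg}, once the blocks known to vanish are set to zero. This step does not increase the Frobenius error.

By \eqref{eq:h}, an error of order $p^{-1/2}$ is always tolerated when $\Gamma$ is bounded. The following example shows that this order cannot be improved for the certainty equivalent policy.

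\begin{example}\label{ex:had}
Let $r=4^k$ and let $H$ be the $k$th Kronecker power of the $4\times4$ matrix $\mathbf 1\mathbf 1^\top-2I$. It has entries $\pm1$, is symmetric, and satisfies $H^2=rI$ and $H\mathbf 1=\sqrt r\,\mathbf 1$. Write $H=H_+-H_-$ for its entrywise positive and negative parts. Take $p=2r$ scalar subsystems with states $v,y\in\R^r$ and
\[
v(t+1)=\tfrac12v(t)+\varepsilon u(t)+w_v(t),\qquad y(t+1)=u(t)+w_y(t).
\]
Here $u_i$ belongs to subsystem $y_i$, and the other inputs have no effect. Let $R=I$ and let the state cost be $2\norm v^2+2\norm y^2+2y^\top Hv/\sqrt r$. The delay from $v_j$ to $y_i$ is $0$ if $H_{ij}=1$, and all other delays between distinct subsystems are $1$. Then $d=2$, and $\Gamma\le4$ for $0\le\varepsilon\le1$.

Suppose the estimate omits the term $\varepsilon u(t)$. In the estimated model, $u(t)$ contributes $\E[3\norm{u(t)}^2+u(t)^\top Hv(t)/\sqrt r]$ to the cost. The certainty equivalent policy is therefore
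\[
u(t)=-\frac1{6\sqrt r}\Big(H_+v(t)-\frac12H_-v(t-1)\Big).
\]
On the true plant, $\mathbf 1^\top v$ obeys a second-order recursion whose characteristic polynomial has constant term $-\varepsilon(\sqrt r-1)/24$. The loop is not stable once $\varepsilon\ge24/(\sqrt r-1)$.
\end{example}

\subsection{Sample Complexity Result}\label{sec:main}
Let
\[
\chi=\inf\{\norm{W\Psi}_\infty:\Psi\in\CZ,\ \CC\Psi=I\}
\]
be the optimal decentralized $\mathcal H_\infty$ level. By \eqref{eq:p1}, $\chi\le h$.

\begin{theorem}\label{thm:upper}
There are universal constants $C_0,C_1$ such that the following holds under Assumptions~\ref{a:nested}--\ref{a:cost}. Let $\delta\in(0,1)$ and
\[
N\ge N_0:=C_0\kappa^2h^2d^2\big(\bar n+\log(2p/\delta)\big).
\]
With probability at least $1-\delta$, policy \eqref{eq:policy} built from Algorithm~\ref{alg:id} is well defined, satisfies the information constraints, is stabilizing, and has
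\begin{equation}\label{eq:main}
\hat J-J_\star\le C_1\kappa^2\min\big\{\Gamma^2J_\star,\ \sigma_w^2(\Gamma+\chi)^4m\big\}\,\frac{d\big(\bar n+\log(1/\delta)\big)}N+\Big(\frac{N_0}N\Big)^2J_\star.
\end{equation}
\end{theorem}

\begin{proof}
Let $\Upsilon$ be a deterministic multiplier with $\norm\Upsilon_2\le2h\varphi$. Then $\CF_\Upsilon(\Delta_2)\le3h\varphi\norm{\Delta_2}$. For $C_0$ large enough, on the event of Proposition~\ref{prop:id}(a) we have $\varepsilon\le1/(2h)$ and $3h\norm{\Delta_2}+3h^2\varepsilon^2\le N_0/(2N)$. Propositions~\ref{prop:policy} and~\ref{prop:cost} then give the qualitative claims and
\begin{equation}\label{eq:red}
\sqrt{\hat J-J_\star}\le\sigma_w\CF_\Upsilon(\Delta_1)+\frac{N_0}{2N}\sqrt{J_\star}.
\end{equation}
Put $q=\max\{2,\log(2/\delta)\}$ and $\theta=\kappa\sqrt{d(\bar n+q)/N}$. We bound $|\CF_\Upsilon(\Delta_1)|_q$ for two choices of $\Upsilon$.

First take $\Upsilon=\Lambda$. The block columns of $\Pi W\Phi$ have norm at most $\mu$ by Lemma~\ref{lem:basic}(b), and $\norm\Phi_2\le\varphi$. Also $\norm\Lambda_2\le\mu\varphi$ and $\norm{W^{-1}\Pi}_\infty\le1$. Proposition~\ref{prop:id}(b) yields
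\begin{equation}\label{eq:first}
|\CF_\Lambda(\Delta_1)|_q\le C\theta\,\Gamma\varphi.
\end{equation}

Next choose $\Phi^\circ\in\CZ$ with $\CC\Phi^\circ=I$ and $\norm{W\Phi^\circ}_\infty\le2\chi$. For every $\Psi\in\CZ$, the series $\Psi-\Phi^\circ\cdot(\CC\Psi)$ lies in $\ker\CC$ and is thus orthogonal to $\Phi$. Hence $\Upsilon=(W\Phi^\circ)^*W\Phi$ is a multiplier, and $\norm\Upsilon_2\le2h\varphi$. Let $H=\Phi-\Phi^\circ\in\ker\CC$. By orthogonality and \eqref{eq:Pi},
\[
\norm{WH}_2^2=-\langle WH,\Pi W\Phi^\circ\rangle.
\]
Since $\Pi$ has rank $m$, this gives $\norm{WH}_2\le\norm{\Pi W\Phi^\circ}_2\le2\chi\sqrt m$ and $\norm{\Pi W\Phi}_2\le4\chi\sqrt m$. Now
\begin{align*}
\CF_\Upsilon(\Delta_1)\le{}&\norm{\Pi W\Phi\,\Delta_1\Phi^\circ}_2+\norm{\Pi W\Phi\,\Delta_1H}_2\\
&+\norm{(W\Phi^\circ)^*W\Phi^\circ\Delta_1W^{-1}\Pi}_2+\norm{(WH)^*W\Phi^\circ\Delta_1W^{-1}\Pi}_2.
\end{align*}
Apply Proposition~\ref{prop:id}(b) to each term. Use $\norm\cdot_2$ on the left factor in the first and fourth terms, and on the right factor in the other two. The four products of norms are at most $8\chi^2\sqrt m$, $4\Gamma\chi\sqrt m$, $4\chi^2\sqrt m$ and $4\chi^2\sqrt m$. Therefore
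\begin{equation}\label{eq:second}
|\CF_\Upsilon(\Delta_1)|_q\le C\theta\,(\Gamma+\chi)^2\sqrt m.
\end{equation}

Choose the multiplier that gives the smaller of \eqref{eq:first} and \eqref{eq:second}. By Markov's inequality, $\CF_\Upsilon(\Delta_1)\le e\,|\CF_\Upsilon(\Delta_1)|_q$ except with probability $e^{-q}\le\delta/2$. Substituting into \eqref{eq:red} and squaring proves \eqref{eq:main}.
\end{proof}

\begin{corollary}\label{cor:sigma}
Suppose $\sigma_w$ is unknown, and use $\hat\sigma^2$ in place of $\sigma_w^2$ in Algorithm~\ref{alg:id}. Let $N\ge N_1:=C\kappa^2h^2(d^2\ell+n)$. With probability at least $1-\delta$, policy \eqref{eq:policy} is stabilizing and $\hat J-J_\star\le J_\star N_1/N$.
\end{corollary}
\begin{proof}
The new estimate is $(\hat\sigma^2/\sigma_w^2)\hat\Theta$. Since $\norm\Theta\le\kappa$, Proposition~\ref{prop:id}(a) and Lemma~\ref{lem:sigma} bound its squared error by $C\kappa^2(d^2\ell+n)/N$. Apply \eqref{eq:quad}.
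\end{proof}

We compare these results with \cite[Theorem~1]{yzg} in three respects. First, Corollary~\ref{cor:sigma} uses no hypothesis or prior knowledge beyond that theorem. It drops the stability of $A$ and the bound on the delays, and replaces $\tilde\CO(1/\sqrt N)$ by $\CO(1/N)$.

Second, long delays can enlarge our bounds only through $\Gamma$, $\chi$ and $J_\star$. In the stable case $\norm{A^k}\le\kappa_0\gamma_0^k$ treated in \cite{yzg}, comparison with the zero input gives
\begin{equation}\label{eq:stable}
\norm{P_s}\le\norm Q\sum_k\norm{A^k}^2\le\frac{\norm Q\kappa_0^2}{1-\gamma_0^2},\qquad
\chi\le\norm Q^{1/2}\sum_k\norm{A^k}\le\frac{\norm Q^{1/2}\kappa_0}{1-\gamma_0}.
\end{equation}
Since $J_\star\le\sigma_w^2\Gamma n$, the bounds are then uniform over all delay patterns.

Third, the bound in \cite{yzg} carries the factor $p^4|\U|^3$, whereas the leading term of $(\hat J-J_\star)/J_\star$ in \eqref{eq:main} has no factor of $p$. On a lattice with unit delays and bounded $\kappa$, $\Gamma$ and $\bar n$, any fixed relative accuracy is reached from $\CO(\log p)$ samples.

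\section{Lower Bound}\label{sec:lower}
A \emph{learner} chooses $u(0),\dots,u(N-1)$ by any causal rule, which may be centralized, randomized and of unbounded energy. After seeing $x(0),\dots,x(N)$, it returns a linear time-invariant policy $u(t)=\sum_{k\le t}G_kx(t-k)$, where $G$ is any admissible series. Policy \eqref{eq:policy} has this form. Some restriction on the returned policy is needed, since an adaptive policy could go on learning during the infinite evaluation horizon. Let $n_{\CN_i}=\sum_{j\in\CN_i}n_j$. The following is proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Fix any dimensions, sets $\CN_i$ and delays satisfying Assumption~\ref{a:nested}. Let $Q=I$, $R=I$ and $N\ge Cd^2(\bar n+\log2p)$. For every learner there is a structured $\Theta$ with $A$ stable, $\Gamma\le2$ and $\chi\le3$, such that with probability at least $1/2$,
\[
\hat J-J_\star\ge\frac{c\,\sigma_w^2}{N}\sum_{i\in\V}m_i(n_{\CN_i}-1).
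\]
\end{theorem}

Suppose the neighborhoods have comparable size, in the sense that $n_{\CN_i}-1\ge\alpha d\bar n$ for all $i$ and a fixed $\alpha>0$. For example, $\alpha=1/4$ works when all $n_i$ are equal, all $|\CN_i|$ equal $d$, and $dn_i\ge2$. Take $Q=I$, $R=I$, $\sigma_u=\sigma_w$ and a fixed $\delta<1/2$, and consider the class of systems with $\Gamma\le2$ and $\chi\le3$. On this class $J_\star\le2\sigma_w^2n\le2\sigma_w^2m\bar n$. Theorems~\ref{thm:upper} and~\ref{thm:lower} therefore show that the minimax gap is of exact order
\[
\sigma_w^2\,\frac{m\,d\,\bar n}{N}\qquad\text{for }N\ge N_0^2,
\]
where $N_0$ is taken at its largest value on the class. The implied constants depend only on $\alpha$ and $\delta$.

\section{Conclusion}
Decentralized LQR with a partially nested information structure can be learned from one open-loop trajectory at rate $1/N$, whether or not the plant is stable. With a known noise level, the dependence on the dimensions is optimal for networks with neighborhoods of comparable size. We have not shown that the burn-in $N_0$, the powers of the system norms, or the dimension dependence for unknown $\sigma_w$ are optimal. In particular, $N_0$ can be of order $p\log p$ on well-connected communication graphs. Example~\ref{ex:had} shows that a factor of order $p$ cannot be avoided by an analysis of certainty equivalence that uses only an operator norm error bound of order $1/\sqrt N$.

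\section*{Appendix}
\appendix

\section{Proofs for System Identification}\label{app:id}
\subsection{Proof of Proposition~\ref{prop:id}}
\emph{Reduction to independent samples.} Let $y(t)=(x(t)/\sigma_w,u(t)/\sigma_u)$. Then
\[
y(t)=Fy(t-1)+g(t),\qquad F=\begin{bmatrix}A&\varsigma B\\0&0\end{bmatrix},\qquad g(t)=\begin{bmatrix}w(t-1)/\sigma_w\\u(t)/\sigma_u\end{bmatrix},
\]
where $g(1),\dots,g(3T)$ are i.i.d.\ standard Gaussian and independent of $y(0)$. With $S=I+F^\top F$, define for $1\le t<3T$
\begin{equation}\label{eq:nu}
\nu(t)=g(t)-F^\top g(t+1)=-Fy(t-1)+Sy(t)-F^\top y(t+1).
\end{equation}
The matrix $\E[g(t)y(t')^\top]$ equals $(F^{t'-t})^\top$ for $t'\ge t$ and vanishes otherwise. Hence
\begin{equation}\label{eq:dual}
\E[\nu(t)y(t)^\top]=I,\qquad \E[\nu(t)y(t')^\top]=0\quad(t'\ne t).
\end{equation}

Fix $i$ and $j\in\CN_i$. In this proof we form $\eta_k$, $c_k$, $\mathsf Y$ and $\hat\Sigma$ from $y$ instead of $z$, which does not change $\mathsf P$. Let $\nu_k=(\nu_j(3k-2),\nu_i(3k-1))$ and $\mathsf V=[\nu_1\cdots\nu_T]$. By \eqref{eq:nu} and the definition of $\mathcal B_{ij}$, there is a deterministic matrix $M_0$ such that
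\begin{equation}\label{eq:local}
\nu_k=\Omega\eta_k+M_0c_k,\qquad\Omega=\begin{bmatrix}S_{jj}&-F_{ij}^\top\\-F_{ij}&S_{ii}\end{bmatrix}.
\end{equation}
Note that $\norm\Omega$ and $\norm S$ are at most $\omega:=(1+\norm A+\varsigma\norm B)^2$.

Consecutive windows share only times divisible by three, so no $c_{k'}$ contains an entry of any $\eta_k$. By \eqref{eq:dual} and joint Gaussianity, $\mathsf V$ is independent of $(c_1,\dots,c_T)$, and thus of $\mathsf P$. The $\nu_k$ are mutually independent, since $\nu_k$ depends only on $g(3k-2),g(3k-1),g(3k)$. Equations \eqref{eq:dual} and \eqref{eq:local} give $\E[\nu_k\eta_k^\top]=I$ and $\E[\nu_k\nu_k^\top]=\Omega$. The first identity shows that $\nu_k$ is nondegenerate, so $\Omega\succ0$. Thus $\mathsf G=\Omega^{-1/2}\mathsf V$ is a standard Gaussian matrix independent of $\mathsf P$. Since $\Omega\mathsf Y(I-\mathsf P)=\mathsf V(I-\mathsf P)$,
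\begin{equation}\label{eq:wish}
\hat\Sigma^{-1}=\Omega^{1/2}(I+Z)^{-1}\Omega^{1/2},\qquad Z=\frac{\mathsf G(I-\mathsf P)\mathsf G^\top}{T-r}-I.
\end{equation}
Here $r\le32d^2\bar n\le T/2$, so the inverse exists almost surely. Undoing the scaling shows that $\Delta_{ij}\diag(I,\varsigma I)$ is the block of $\hat\Sigma^{-1}-\Omega$ selected in Algorithm~\ref{alg:id}.

\emph{The decomposition.} Let $\mathsf a_k\in\R^n$ be the state part of $-\nu(3k-1)$, and let $\mathsf b_k=\diag(I,\varsigma^{-1}I)\nu(3k-2)$. Collect these vectors as the columns of $\mathsf a$ and $\mathsf b$. Let $\CM$ be the map that sets all blocks with $j\notin\CN_i$ to zero. Define
\[
\Delta_1=\frac1T\,\CM\big(\mathsf a\mathsf b^\top-\E\,\mathsf a\mathsf b^\top\big),\qquad\Delta_2=\Delta-\Delta_1.
\]
Then $(\Delta_1)_{ij}\diag(I,\varsigma I)$ is the selected block of $-\Omega^{1/2}Z_1\Omega^{1/2}$, where $Z_1=\mathsf G\mathsf G^\top/T-I$.

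\emph{Part (a).} Condition on $\mathsf P$ and apply Lemma~\ref{lem:gauss}(a) on the kernel and on the range of $\mathsf P$, with $t=\log(8p^2/\delta)$. By a union bound, with probability at least $1-\delta/2$ all pairs $(i,j)$ satisfy
\[
\norm Z\le C\sqrt{\ell/T}\le\tfrac12,\qquad\norm{\mathsf G\mathsf P\mathsf G^\top-rI}\le C(\sqrt{r\ell}+\ell)\le Cd\ell.
\]
We have the identities
\[
Z-Z_1=\frac rTZ-\frac1T(\mathsf G\mathsf P\mathsf G^\top-rI),\qquad (I+Z)^{-1}=I-Z+Z^2(I+Z)^{-1}.
\]
Using $r/T\le\sqrt{r/T}\le Cd\sqrt{\ell/T}$, we obtain
\[
\norm{(I+Z)^{-1}-I}\le C\sqrt{\ell/T},\qquad\norm{(I+Z)^{-1}-I+Z_1}\le Cd\ell/T.
\]
By \eqref{eq:wish}, $\norm{\Delta_{ij}}\le C\kappa\sqrt{\ell/T}$ and $\norm{(\Delta_2)_{ij}}\le C\kappa d\ell/T$. Lemma~\ref{lem:block} and $T\ge N/6$ give (a).

\emph{Part (b).} First let $L,M$ be constant matrices, and consider the seminorm $f(X)=\norm{L\CM(X)M}_F$. If $(\mathsf a',\mathsf b')$ is an independent copy of $(\mathsf a,\mathsf b)$, then
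\[
\mathsf a\mathsf b^\top-\mathsf a'\mathsf b'^\top=\tfrac12(\mathsf a+\mathsf a')(\mathsf b-\mathsf b')^\top+\tfrac12(\mathsf a-\mathsf a')(\mathsf b+\mathsf b')^\top.
\]
Each term on the right has the law of $\mathsf a\mathsf b'^\top$. The columns of $\mathsf a$ are independent with covariance at most $\omega I$, and those of $\mathsf b'$ are independent with covariance at most $\omega\max\{1,\varsigma^{-2}\}I$. Add independent centered Gaussian matrices to make these bounds equalities. Jensen's inequality, applied to the copy and to the added matrices, gives
\begin{equation}\label{eq:dec}
T\,\big|\,\norm{L\Delta_1M}_F\big|_q\le2\kappa\,|f(GH^\top)|_q,
\end{equation}
where $G\in\R^{n\times T}$ and $H\in\R^{(n+m)\times T}$ are independent standard Gaussian matrices.

Let $\lambda=\max_i\norm{L_{\cdot i}}$ and $v\in\R^{n+m}$. Then
\[
L\CM(GH^\top)v=\sum_iL_{\cdot i}G_{i\cdot}\gamma_i,\qquad\gamma_i=\sum_{j\in\CN_i}H_{j\cdot}^\top v_j\sim\CN\Big(0,\sum_{j\in\CN_i}\norm{v_j}^2I_T\Big).
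\]
Given $H$, this is a centered Gaussian vector, where we identify $\mathbb C$ with $\R^2$ if $L$ is complex. Its covariance has norm at most $\lambda^2\sum_i\norm{\gamma_i}^2$ and trace at most $\bar n\lambda^2\sum_i\norm{\gamma_i}^2$. Apply Lemma~\ref{lem:gauss}(b) conditionally, then Minkowski's inequality in $L^{q/2}$, then Lemma~\ref{lem:gauss}(b) again:
\[
\big|\,\norm{L\CM(GH^\top)v}\,\big|_q^2\le C\lambda^2(\bar n+q)\sum_i\big|\,\norm{\gamma_i}\,\big|_q^2\le C\lambda^2(\bar n+q)(T+q)\,d\norm v^2.
\]
Sum over the real and imaginary parts of the columns of $M$, again by Minkowski's inequality. With \eqref{eq:dec} and $q\le N$, this gives
\[
\big|\,\norm{L\Delta_1M}_F\big|_q^2\le C\kappa^2\frac{d(\bar n+q)}N\lambda^2\norm M_F^2.
\]
Minkowski's integral inequality over the circle gives the first bound in (b). The second follows by transposition, since $d$ bounds both in-degrees and out-degrees and every block has dimension at most $\bar n$.\hfill\qed

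\subsection{Proof of Lemma~\ref{lem:sigma}}
We use a fixed number of events below. The constants are chosen so that their failure probabilities sum to at most $\delta/2$.

Let $\mathsf W$ and $\mathsf U$ have columns $w(t)/\sigma_w$ and $u(t)/\sigma_u$, for $0\le t<N$. Let $\mathsf P$ project onto the row space of $[z(0)\cdots z(N-1)]$. Then $N\hat\sigma^2/\sigma_w^2=\norm{\mathsf W(I-\mathsf P)}^2$. Lemma~\ref{lem:gauss}(a) gives $\norm{\mathsf W\mathsf W^\top-NI}\le C\sqrt{N\ell'}$. This proves the upper bound on $\hat\sigma^2$. For the lower bound, it suffices to find a unit vector $v$ with $\norm{v^\top\mathsf W\mathsf P}^2\le C\ell'$.

Let $\mathsf x\in\R^N$ list the first coordinate of $x(0),\dots,x(N-1)$, and put $\lambda=(\delta/20)^2\,\E\norm{\mathsf x}^2>0$. By Lemma~\ref{lem:gauss}(c) and Markov's inequality,
\begin{equation}\label{eq:ratio}
\lambda\le\norm{\mathsf x}^2\le(20/\delta)^3\lambda
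\end{equation}
except with probability $3\delta/20$. For a fixed unit vector $(\theta_1,\theta_2)\in\R^{n+m}$, let $X=(\theta_1^\top\mathsf W+\theta_2^\top\mathsf U)\mathsf x$. Each entry of $\mathsf x$ is determined by earlier columns of $\mathsf W$ and $\mathsf U$. Hence $\E\exp(sX-s^2\norm{\mathsf x}^2/2)=1$ for all $s\in\R$. Averaging over $s\sim\CN(0,1/\lambda)$, as in the method of mixtures (see \cite{aps}), gives
\[
\E\Big[\big(1+\norm{\mathsf x}^2/\lambda\big)^{-1/2}\exp\frac{X^2}{2(\lambda+\norm{\mathsf x}^2)}\Big]=1.
\]
Apply Markov's inequality on a $1/2$-net of the unit sphere of size at most $5^{n+m}$, and use \eqref{eq:ratio}. For $\mathsf e=\mathsf x/\norm{\mathsf x}$, this yields $\norm{\mathsf W\mathsf e}^2+\norm{\mathsf U\mathsf e}^2\le C\ell'$.

Let $\mathsf P_0$ project onto the row space of $\mathsf U$, which is independent of $\mathsf W$. Lemma~\ref{lem:gauss}(a) gives $\mathsf U\mathsf U^\top\succeq NI/2$ and $\norm{\mathsf W\mathsf P_0}^2\le C\ell'$. Thus $\norm{\mathsf P_0\mathsf e}^2\le C\ell'/N\le1/2$, and the unit vector $\mathsf f$ along $\mathsf e-\mathsf P_0\mathsf e$ satisfies $\norm{\mathsf W\mathsf f}^2\le C\ell'$. The projection $\mathsf P_1=\mathsf P-\mathsf P_0-\mathsf f\mathsf f^\top$ has rank at most $n-1$. So some unit $v\in\R^n$ has $v^\top\mathsf W\mathsf P_1=0$, and this $v$ has the required property.\hfill\qed

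\section{Proof for the Control Policy}\label{app:design}
\subsection{Proof of Proposition~\ref{prop:policy}}
Unrolling \eqref{eq:policy} and using $x=\sum_s\hat\zeta_s$ gives
\begin{equation}\label{eq:unroll}
z(t)=\sum_{k<t}\hat\Phi_k\hat w(t-1-k).
\end{equation}
The state part of $\hat\Phi_0$ is $I$. So $\hat w_i(t-1)$ is determined by $x_i(t)$ and the $\hat w_j(t-1-k)$ with $k\ge1$ and $D_{ij}\le k$. Whenever $D_{ij}\le k$, we have $\I_j(t-k)\subseteq\I_i(t)$. By induction on $t$, $\hat w_i(t-1)$ is a function of $\I_i(t)$. By \eqref{eq:unroll} and the same inclusion, so is $u_i(t)$.

Let $\hat\zeta$ stack the nontrivial coordinates of the $\hat\zeta_s$. Write the recursion as $\hat\zeta(t+1)=\mathbf A\hat\zeta(t)+\mathbf B\hat w(t)$ and $z(t)=\mathbf C\hat\zeta(t)$, so that $\hat\Phi=\mathbf C(I-\xi\mathbf A)^{-1}\mathbf B$. Ordering the nodes by size makes $\mathbf A$ block triangular, with diagonal blocks $0$ or $\hat A_{ss}+\hat B_{ss}\hat K_s$. Hence $\mathbf A$ is stable. By \eqref{eq:what}, the closed-loop matrix is $\mathbf A+\mathbf B\Delta\mathbf C$. It is stable, because for $|\xi|\le1$,
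\[
\det\big(I-\xi(\mathbf A+\mathbf B\Delta\mathbf C)\big)=\det(I-\xi\mathbf A)\det\big(I-\xi\Delta\hat\Phi(\xi)\big)\ne0.
\]
Equations \eqref{eq:what} and \eqref{eq:unroll} give $z(t)=\sum_{k<t}\tilde\Phi_kw(t-1-k)$, and the formula for $\hat J$ follows. Each term in the Neumann series for \eqref{eq:tilde} is admissible, and hence so is $\tilde\Phi$.\hfill\qed

\section{Proofs for Perturbation Bounds on System Responses}\label{app:resp}
The spaces $\CZ$ and $\CX$ are orthogonal sums over columns. A column in block $j$ is a sequence whose $k$th term is supported on $s_j(k)$. All operators below act column by column, and in the same way on all columns of one block.

\subsection{Proof of Lemma~\ref{lem:basic}}
If $(x,u)$ is supported on $r$ and $r\to s$, then $x^+=Ax+Bu$ is supported on $s$. Completing the square in \eqref{eq:ric} gives
\begin{equation}\label{eq:bell}
x^\top Qx+u^\top Ru+(x^+)^\top P_sx^+\ge x^\top P_rx,\qquad\text{with equality if }u=K_rx.
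\end{equation}
For a column $(x_k,u_k)_{k\ge0}$ in block $j$, write $\pi_k=x_k^*P_{s_j(k)}x_k$ and $c_k=x_k^*Qx_k+u_k^*Ru_k$.

(a) Along a column of a solution $\Psi\in\CZ$ we have $\pi_k\to0$. Summing \eqref{eq:bell} gives $\sum_kc_k\ge\pi_0$. Equality holds for $\Phi$, which decays exponentially by Lemma~\ref{lem:ll}. Summing over columns proves minimality and $\norm{W\Phi}_2=\varphi$. Orthogonality and \eqref{eq:pyth} follow.

(b) Along \eqref{eq:resp}, with $v$ real or complex, we have $c_k=\pi_k-\pi_{k+1}$ and $\pi_k\le\Gamma c_k$. Hence $c_k\le2\sqrt{\Gamma c_k}\,(\sqrt{\pi_k}-\sqrt{\pi_{k+1}})$. For $|\xi|=1$, this gives
\[
\norm{W\Phi_{\cdot j}(\xi)v}\le\sum_k\sqrt{c_k}\le2\sqrt{\Gamma\pi_0}\le2\Gamma\norm v.
\]

(c) Given a column $(v_k)$ in block $j$ of an element of $\CX$, set $x_0=v_0$, $u_k=K_{s_j(k)}x_k$ and $x_{k+1}=Ax_k+Bu_k+v_{k+1}$. This defines a preimage under $\CC$. It is square summable, because the closed-loop matrix is eventually constant and stable. By \eqref{eq:bell},
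\[
c_k=\pi_k-(x_{k+1}-v_{k+1})^\top P_{s_j(k+1)}(x_{k+1}-v_{k+1})\le\pi_k-\pi_{k+1}+2\Gamma\norm{v_{k+1}}\norm{x_{k+1}}.
\]
Also $\pi_0\le\Gamma\norm{v_0}\norm{x_0}$ and $\norm{x_k}^2\le c_k$. Summing gives $\sum_kc_k\le2\Gamma\sum_k\norm{v_k}\sqrt{c_k}$. By the Cauchy--Schwarz inequality, $\sum_kc_k\le\mu^2\sum_k\norm{v_k}^2$.\hfill\qed

\subsection{Proof of Lemma~\ref{lem:pert}}
We conjugate the optimality system by an exponential weight. This device goes back to \cite{ct}; see \cite{gss} for its use in optimal control.

\emph{Invertibility.} Write $\CC=\CE-\CS_\Theta$, where $\CE\Psi=[I\ 0]\Psi$ and $\CS_\Theta\Psi=\xi\Theta\Psi$. Since $W\succeq I$, we have $\norm{\CS_{\Theta'}}\le\norm{\Theta'}$ for every structured $\Theta'$. For $a\in\{1,\rho\}$, define on $\CZ\oplus\CX$
\[
\CK_a=\begin{bmatrix}I&\mu(\CE-a^{-1}\CS_\Theta)^*\\ \mu(\CE-a\CS_\Theta)&0\end{bmatrix},
\]
and define $\hat\CK_a$ likewise from $\hat\Theta$. With $G=\mu\CC$, we have $GG^*\succeq I$ and
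\[
\CK_1^{-1}=\begin{bmatrix}I-G^*(GG^*)^{-1}G&G^*(GG^*)^{-1}\\(GG^*)^{-1}G&-(GG^*)^{-1}\end{bmatrix}.
\]
Each block has norm at most one, so $\norm{\CK_1^{-1}}\le2$. Furthermore,
\[
\norm{\CK_\rho-\CK_1}\le\mu(\rho-1)\Gamma=\tfrac18,\qquad\norm{\hat\CK_a-\CK_a}\le a\mu\varepsilon\le\tfrac18.
\]
By the Neumann series, all four operators have inverses of norm at most $4$.

\emph{Stabilizability.} In particular, $\hat\CC$ is surjective. Let $s=s_j(k_0)$ have a self loop. Suppose that $e^*\hat A_{ss}=\lambda e^*$ and $e^*\hat B_{ss}=0$, with $|\lambda|\ge1$. For a real vector $v$ supported on $s$, take a square summable column in block $j$ whose image under $\hat\CC$ is $v\xi^{k_0}$. All its terms are supported on $s$. Restricting to $s$, we get $e^*x_k=\lambda^{k-k_0}e^*v$ for $k\ge k_0$. This forces $e^*v=0$ for all $v$, so $e=0$. By the Hautus test, $\hat\Theta$ satisfies Assumption~\ref{a:stab}.

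\emph{Unweighted bounds.} Lemma~\ref{lem:basic} now applies to $\hat\Theta$ and gives $\hat\Phi=\hat\CC^*\hat\Lambda$. The vectors $y=(\Phi,-\Lambda/\mu)$ and $\hat y=(\hat\Phi,-\hat\Lambda/\mu)$ satisfy $\CK_1y=\hat\CK_1\hat y=(0,\mu I)$. Since $\norm y\le\sqrt2\,\varphi$,
\[
\norm{\hat y-y}=\norm{\hat\CK_1^{-1}(\CK_1-\hat\CK_1)y}\le6\mu\varepsilon\varphi.
\]
This proves \eqref{eq:p2}.

\emph{Weighted bounds.} Work in the column space of block $j$, and let $v$ be a unit vector in block $j$, placed at time $0$. Let $y'=\CK_\rho^{-1}(0,\mu v)$ and $\hat y'=\hat\CK_\rho^{-1}(0,\mu v)$. Then $\norm{y'},\norm{\hat y'}\le4\mu$ and $\norm{\hat y'-y'}\le32\mu^2\varepsilon$.

The operators $\CE$ and $\CE^*$ preserve the time index, $\CS_\Theta$ raises it by one, and $\CS_\Theta^*$ lowers it by one. Hence $\CK_1$ maps the sequence $(\rho^{-k}y_k')_k$ to $(0,\mu v)$. By uniqueness, this sequence is $yv$. The same holds with hats. Therefore
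\[
\norm{(\Phi_k)_{\cdot j}},\ \norm{(\hat\Phi_k)_{\cdot j}}\le4\mu\rho^{-k},\qquad\norm{(\hat\Phi_k-\Phi_k)_{\cdot j}}\le32\mu^2\varepsilon\rho^{-k}.
\]
Each block row of $\Phi_k$, $\hat\Phi_k$ and $\hat\Phi_k-\Phi_k$ has at most $b_k$ nonzero blocks. Apply Lemma~\ref{lem:block}, multiply by $\norm W\le\sqrt\Gamma$, and sum over $k$ to obtain \eqref{eq:p1}.\hfill\qed

\section{Proof for Perturbation Bounds on Costs}\label{app:cost}
\subsection{Proof of Proposition~\ref{prop:cost}}
By \eqref{eq:h}, $h\ge68\mu$, so Lemma~\ref{lem:pert} applies and $\norm{\Delta\hat\Phi}_1\le h\varepsilon\le1/2$. By Proposition~\ref{prop:policy}, the loop is stable, and $\norm{W\tilde\Phi}_1\le2h$.

Since $\hat\CC\Psi=\CC\Psi+\xi\Delta\Psi$, we have $\CC\hat\Phi=I-\xi\Delta\hat\Phi$, and so $\CC\tilde\Phi=I$. Thus $G=\tilde\Phi-\Phi$ lies in $\ker\CC$, and \eqref{eq:pyth} gives $\hat J-J_\star=\sigma_w^2\norm{WG}_2^2$. From $\tilde\Phi=\hat\Phi+\xi\tilde\Phi\Delta\hat\Phi$ and \eqref{eq:p1},
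\[
\norm{WG}_1\le(2h^2+8\mu h)\varepsilon.
\]
Using $G\perp\Phi$, $\hat\Phi=\hat\CC^*\hat\Lambda$ and $\hat\CC G=\xi\Delta G$, we get
\begin{equation}\label{eq:two}
\norm{WG}_2^2=\langle WG,W\tilde\Phi\rangle=\langle\xi\Delta G,\hat\Lambda\rangle+\langle WG,\xi W\tilde\Phi\Delta\hat\Phi\rangle.
\end{equation}

Because $\CC$ is surjective, $\langle V,\Lambda\rangle=\langle V,\Upsilon\rangle$ for every $V\in\CX$, and in particular for $V=\xi\Delta G$. By \eqref{eq:p2} and \eqref{eq:Pi}, the first term of \eqref{eq:two} is at most
\[
\big(\norm{\Upsilon^*\Delta W^{-1}\Pi}_2+6\mu^2\varepsilon^2\varphi\big)\norm{WG}_2.
\]
For the second term, write
\[
\tilde\Phi\Delta\hat\Phi=\Phi\Delta\Phi+G\Delta\Phi+\tilde\Phi\Delta(\hat\Phi-\Phi).
\]
By \eqref{eq:Pi}, \eqref{eq:p2} and the bounds on $\norm{WG}_1$ and $\norm{W\tilde\Phi}_1$, that term is at most
\[
\big(\norm{\Pi W\Phi\Delta\Phi}_2+(2h^2+8\mu h)\varepsilon^2\varphi+12\mu h\varepsilon^2\varphi\big)\norm{WG}_2.
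\]
Since $2h^2+20\mu h+6\mu^2\le3h^2$, we obtain \eqref{eq:fine}.

Finally, $\CF_\Lambda(\Delta)\le(h+\mu)\varepsilon\varphi$ and $3h^2\varepsilon^2\le\frac32h\varepsilon$. Hence $\norm{WG}_2\le3h\varepsilon\varphi$, which is \eqref{eq:quad}.\hfill\qed

\section{Proof for the Lower Bound}\label{app:lower}
\subsection{Proof of Theorem~\ref{thm:lower}}
\emph{The family of systems.} Pair the $m_i$ inputs of subsystem $i$ with its first $m_i$ state coordinates. For a set $Y$ of paired state coordinates, let $V=\{1,\dots,n\}\setminus Y$. For $a\in Y$ in subsystem $i$, let $V_a$ be the set of coordinates in $V$ that belong to subsystems in $\CN_i$. Put $M=\sum_{a\in Y}|V_a|$. If each paired coordinate is put in $Y$ independently with probability $1/2$, then the mean of $M$ is at least $\frac14\sum_im_i(n_{\CN_i}-1)$. Fix a set $Y$ for which $M$ is at least this number. We may assume $M>0$.

Index the inputs paired with $Y$ by $Y$, and let the other inputs have no effect. For $H\in\R^{Y\times V}$ whose row $a$ is supported on $V_a$, consider the structured system
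\[
x_V(t+1)=\tfrac12x_V(t)+w_V(t),\qquad x_Y(t+1)=Hx_V(t)+u_Y(t)+w_Y(t).
\]
Here $A^k=2^{1-k}A$ for $k\ge1$, so $A$ is stable for every $H$. If $\norm H\le1/2$, then $\norm A^2\le1/2$, and \eqref{eq:stable} gives $\Gamma\le2$ and $\chi\le3$.

\emph{The gap of a policy.} Let $\Psi\in\CZ$ solve $\CC\Psi=I$, and let $U$ be its input part. The series $U$ may be any square summable admissible series, and
\[
\norm\Psi_2^2=\text{const}+\sum_{k\ge0}\Big(\norm{U_k}_F^2+\norm{(U_k)_{YY}}_F^2+\norm{(U_k)_{YV}+2^{-k}H}_F^2\Big).
\]
Minimize entry by entry. The optimal response has $(U_0)_{YY}=0$ and $(U_1)_{YV}=-H/4$, where the latter is allowed by Assumption~\ref{a:nested}.

A policy $G$ has an admissible response with state part $(I-\xi(A+BG))^{-1}$, and its input part begins with
\[
U_0=G_0,\qquad U_1=G_0(A+BG_0)+G_1.
\]
Thus $(U_1)_{YV}=KH+K'$, where $K=(G_0)_{YY}$ and $K'$ are determined by the policy and do not involve $H$. Either the cost is infinite or \eqref{eq:pyth} applies. In both cases,
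\begin{equation}\label{eq:lb}
\hat J-J_\star\ge\sigma_w^2\Big(\norm K_F^2+\norm{(K+\tfrac14I)H+K'}_F^2\Big).
\end{equation}

\emph{A Gaussian prior.} Draw the $M$ free entries of $H$ independently from $\CN(0,1/N)$. By Lemmas~\ref{lem:gauss}(a) and~\ref{lem:block} and a union bound over blocks, with probability at least $5/6$,
\begin{equation}\label{eq:e1}
\norm H\le Cd\sqrt{(\bar n+\log2p)/N}\le\tfrac12.
\end{equation}
Condition on the data and on the learner's randomness, which fixes $K$ and $K'$. The likelihood depends on $H$ only through the factors $\exp(-\norm{x_Y(t+1)-u_Y(t)-Hx_V(t)}^2/2\sigma_w^2)$. Under the posterior, the rows of $H$ are therefore independent Gaussian vectors with covariances
\[
\Sigma_a=\Big(NI+\sigma_w^{-2}\sum_{t<N}x_{V_a}(t)x_{V_a}(t)^\top\Big)^{-1}.
\]
Note that $\tr\Sigma_a\le d\bar n/N\le1$.

The inputs do not affect $x_V$, and each of its coordinates has variance at most $4\sigma_w^2/3$. Hence $\E\sum_a\tr\Sigma_a^{-1}\le7NM/3$. By Markov's inequality, this sum is at most $14NM$ with probability at least $5/6$. On that event the Cauchy--Schwarz inequality gives
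\begin{equation}\label{eq:e2}
\sum_a\tr\Sigma_a\ge\frac M{14N}.
\end{equation}
Apply Lemma~\ref{lem:gauss}(c) to the posterior, with $\eta=1/100$. With probability at least $5/6$,
\begin{equation}\label{eq:e3}
\norm{(K+\tfrac14I)H+K'}_F^2\ge\frac1{100}\sum_a\norm{(K+\tfrac14I)e_a}^2\tr\Sigma_a,
\end{equation}
where the $e_a$ are the standard basis vectors of $\R^Y$.

We have $\norm{Ke_a}^2+\norm{(K+\frac14I)e_a}^2\ge1/32$. Together with $\tr\Sigma_a\le1$, inequalities \eqref{eq:lb}, \eqref{eq:e2} and \eqref{eq:e3} give
\[
\hat J-J_\star\ge\frac{\sigma_w^2}{3200}\sum_a\tr\Sigma_a\ge\frac{\sigma_w^2M}{44800\,N}.
\]
The events \eqref{eq:e1}--\eqref{eq:e3} hold together with probability at least $1/2$ under the joint law of $H$ and the experiment. So for some fixed $H$ with $\norm H\le1/2$, the last bound holds with probability at least $1/2$.\hfill\qed

\section{Auxiliary Lemmas}
\begin{lemma}\label{lem:gauss}
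(a) If $G$ is an $a\times b$ standard Gaussian matrix and $t\ge0$, then with probability at least $1-2e^{-t}$,
\[
\norm{GG^\top-bI}\le C\big(\sqrt{b(a+t)}+a+t\big).
\]
(b) If $X\sim\CN(0,\Sigma)$ and $q\ge2$, then $\big|\,\norm X\,\big|_q^2\le C(\tr\Sigma+q\norm\Sigma)$.\\
(c) If $X$ is Gaussian with any mean and covariance $\Sigma$, then $\Prob(\norm X^2<\eta\tr\Sigma)\le\sqrt{e\eta}$ for all $\eta>0$.
\end{lemma}
\begin{proof}
Part (a) is \cite[Theorem~4.6.1]{ver}, and (b) follows from Gaussian concentration \cite[Theorem~5.2.2]{ver}. For (c), assume $\tr\Sigma>0$. For $s>0$,
\[
\E e^{-s\norm X^2}\le\det(I+2s\Sigma)^{-1/2}\le(2s\tr\Sigma)^{-1/2}.
\]
Apply Markov's inequality with $s=1/(2\eta\tr\Sigma)$.
\end{proof}

\begin{lemma}\label{lem:block}
If each block row of $G$ has at most $b$ nonzero blocks, then $\norm G\le\sqrt b\,\max_j\norm{G_{\cdot j}}$. If the same holds for the block columns, then $\norm G\le b\max_{i,j}\norm{G_{ij}}$.
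\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $\norm{Gv}^2\le b\sum_{i,j}\norm{G_{ij}v_j}^2=b\sum_j\norm{G_{\cdot j}v_j}^2$. Both claims follow.
\end{proof}

\end{document}
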